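\documentclass[preprint,aps,prd,nofootinbib]{revtex4}
\usepackage{amsfonts,amssymb,amsmath}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\sgn}{\operatorname{sign}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cK}{{\cal K}}

\begin{document}

\title{Exact symplectic form of bubbling AdS$_2\times$S$^2$ geometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the symplectic form of Type IIB SUGRA on the space of bubbling AdS$_2\times$S$^2$ geometries for profiles of arbitrary shape, without expanding around the vacuum. Up to an explicit term on the cutoff surface, it is the variation of a line integral along the profile. We also find the exact moment map of rotations. Near the circular profile our formula gives two towers of oscillators, one of which was known, and it shows that exciting them changes the asymptotics at second order.
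\end{abstract}
\maketitle

\section{Introduction}

A family of smooth supersymmetric geometries can be quantized by restricting to it the covariant symplectic form of Crnkovi\'c, Witten and Zuckerman \cite{CW,Z}. This has been done for bubbling AdS$_5$ geometries, first near the vacuum \cite{Grant} and then for all droplets \cite{MR}, and also for D1--D5 geometries \cite{Ry} and superstrata \cite{MS}. For multicenter solutions in four dimensions the general form was instead inferred from quiver quantum mechanics \cite{dB}.

The AdS$_2\times$S$^2$ analogs of the bubbling geometries were introduced by Lunin \cite{OL}. They are built from a two-valued complex harmonic function $H$ that branches along a closed curve in ${\bf R}^3$, the profile. Li \cite{Li} evaluated the symplectic form at the round profile, for fluctuations within its plane, and obtained one tower of oscillators. We know of no result for any other profile. Part of the difficulty is that finite excitations of AdS$_2$ do not preserve its asymptotics \cite{MMS}. Indeed, Galloway and Graf \cite{GG} point out that the deformed geometries of \cite{OL} cannot be globally regular. Beyond linear order one must therefore work inside a cutoff surface, as is customary for nearly AdS$_2$ throats.

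In this article we carry out the nonlinear calculation. We give a local condition on $H$ that makes the geometry smooth at the profile, and show that every curve near the circle carries a unique such $H$ of given charge. Our main result, Eqs.~(\ref{main})--(\ref{corner}), is the symplectic form on any family of these solutions with fixed fluxes. The profile may be nonplanar, knotted or disconnected. As in \cite{MR}, the current turns out to be a total derivative, and the answer comes from the neighborhood of the sources.

Section II describes the solutions. In Sec.~III we reduce their symplectic current to a Chern--Simons form on the flat base. In Sec.~IV we integrate it, find the generator of rotations, and quantize the fluctuations. Section V contains a short discussion, and the longer derivations are in the appendices.

\section{BPS solutions branched along curves}

The solutions of \cite{OL} are lifts of the Israel--Wilson--Perj\'es metrics \cite{Pe,IW,Tod}. With $\Phi=1/H$ and $\star$ the Hodge star of ${\bf R}^3$, they read
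\begin{align}
ds^2&=-|H|^{-2}(dt+V)^2+|H|^2dx_adx_a+ds^2_{T^6},\qquad F_5=\tfrac14\re(\bar\cF\wedge\Omega_3),\nonumber\\
\cF&=d\cA,\qquad \cA=\Phi\,(dt+V)+\cB,\label{sol}\\
d\star dH&=0,\qquad dV=2\im(\bar H\star dH),\qquad d\cB=-i\star d\bar H .\nonumber
\end{align}
Here $\Omega_3$ is the holomorphic three-form of T$^6$. Global AdS$_2\times$S$^2$ of unit radius corresponds to
\begin{equation}
H_0^{-1}=\Phi_0=\rho-i\cos\vartheta,\qquad x_1+ix_2=\sqrt{1+\rho^2}\,\sin\vartheta\,e^{i\phi},\qquad y\equiv x_3=\rho\cos\vartheta .\label{vac}
\end{equation}
These coordinates cover ${\bf R}^3$ twice, with branching along the unit circle.

Let $\Gamma$ be any smooth embedded closed curve, or a disjoint union of such curves, with arc length $s$ and unit tangent $T$. Choose locally a parallel normal frame such that $(N_1,N_2,T)$ is right-handed, and let $\zeta$ be the complex coordinate along $N_1,N_2$. Then
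\begin{equation}
dx_adx_a=|d\zeta|^2+\tau^2,\qquad \tau=j\,ds,\qquad j=1-\re(\bar\kappa\zeta),\qquad \kappa=(N_1+iN_2)\cdot\partial_sT .
\end{equation}
Let $\Sigma$ be the double cover of ${\bf R}^3$ branched along $\Gamma$, with local coordinates $(s,w)$, where $w^2=\zeta$. From now on ``smooth'' means smooth on $\Sigma$, and ``odd'' and ``even'' refer to the exchange of the two sheets.

We call $H$ \emph{admissible} if it is odd, harmonic away from $\Gamma$, bounded at infinity, and near $\Gamma$ obeys
\begin{equation}
K\equiv\sqrt j\,H=\frac{A(s)}{w}+v,\qquad v\ \text{smooth},\qquad \partial_{\bar w}v\big|_\Gamma=0,\qquad A(s)\neq0 .\label{adm}
\end{equation}
On one sheet, at large $r=|x|$, we write
\begin{equation}
H=H_\infty+\frac Qr+\frac{{\bf D}\cdot x}{r^3}+O(r^{-3}).\label{far}
\end{equation}
Strict AdS$_2\times$S$^2$ asymptotics means $H_\infty=0$. We do not use the integral representation of $H$ given in \cite{OL}. Two-valued harmonic functions and their deformations, with a different condition on the branch set, were studied by Donaldson \cite{Do}.

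In Appendix A we show that (\ref{adm}) allows one to write, near $\Gamma$,
\begin{equation}
V=U-|H|^2\tau,\qquad \cB=S+\bar H\tau,\label{US}
\end{equation}
with smooth one-forms $U$ (even) and $S$ (odd). The four-dimensional fields then become
\begin{equation}
ds_4^2=-|\Phi|^2(dt+U)^2+2\tau\,(dt+U)+4|wH|^2|dw|^2,\qquad \cA=\Phi\,(dt+U)+S .
\end{equation}
Hence \emph{the geometry is smooth and Lorentzian wherever $H\neq0$, including on $\Gamma$.} We also show there that $\im(\bar H_\infty Q)=0$, and that such solutions exist. \emph{For fixed $Q\neq0$, every $\Gamma$ close to a circle carries exactly one admissible $H$. It depends smoothly on $\Gamma$ and has no zeros for $r\le|Q/2H_\infty|$.} The constant $H_\infty$ is determined by $\Gamma$ and vanishes for the circle.

We consider smooth families of admissible solutions in which the fluxes through all two-cycles, in particular $Q$, are fixed. Locally on such a family we can write
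\begin{equation}
\cB=\cB_*+B .
\end{equation}
Here $\cB_*$ is a fixed odd monopole potential that carries the fluxes. It vanishes near $\Gamma$, and its field strength $\cF_*$ equals $-i\bar Q\star d(1/r)$ at large $r$. The one-form $B$ is globally defined, and we put it in the Coulomb gauge
\begin{equation}
d\star B=0,\qquad B=O(r^{-2}),\qquad \oint_{r=R}\star B=0\quad\text{on each sheet}.\label{gauge}
\end{equation}
This gauge is compatible with the smoothness of $S$ (Appendix A). Wilson lines, if $\Sigma$ admits them, may be chosen in any smooth way.

\section{Symplectic current of Type IIB SUGRA}

For the ansatz (\ref{sol}), the gravity and five-form currents used in \cite{Li}, integrated over T$^6$, add up to the variation $\delta\theta^l$ of
\begin{equation}
16\pi G\,\theta^l=\sqrt{-g}\left[g^{mn}\delta\Gamma^l_{mn}-g^{ml}\delta\Gamma^n_{mn}-2\re(\bar\cF^{lm}\delta\cA_m)\right],\qquad G=\frac{\kappa_{10}^2}{8\pi V_6}.\label{theta}
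\end{equation}
The indices are four-dimensional, and $V_6$ is the volume of the torus. We regard $\theta^t$ as a three-form $\theta$ on the slice $t=\text{const}$. The symplectic form of a region $\cD\subset\Sigma$ is
\begin{equation}
\Omega_\cD=\delta\int_\cD\theta .
\end{equation}

The variation $\delta_0$ at fixed $x_a$ is singular on $\Gamma$, because $\Gamma$ moves. As in \cite{Grant,MR}, one must use a regular variation
\begin{equation}
\delta=\delta_0+{\cal L}_\xi ,
\end{equation}
where the vector field $\xi$ is supported near $\Gamma$ and carries the coordinates $(s,w)$ along with the profile.

Set $u=\ln|\Phi|^2$, and identify one-forms with vectors on the flat base. In Appendix B we show that the nonlinear terms of the gravity and five-form currents cancel, up to a total derivative. What remains is the exact identity
\begin{equation}
16\pi G\,\theta=-2\im(b\wedge d\cB)+d\cK,\qquad \cK=\star Y-2\im(\Phi V\wedge b),\label{CS}
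\end{equation}
where
\begin{equation}
b=\delta_0\bar\cB+d(i_\xi\bar\cB),\qquad Y=\delta V+\xi\times\curl V+V\times(\nabla u\times\xi-\curl\xi).\label{bY}
\end{equation}
The bulk term is an abelian Chern--Simons potential. It is quadratic in the fields, and it stays regular at the zeros of $H$.

\section{Quantization of bubbling geometries with arbitrary profiles}

Since $db=i\star d\delta_0H$ and $d\star B=0$, we have
\[
b\wedge dB=B\wedge db+d(B\wedge b)=d\left(i\delta_0H\star B+B\wedge b\right).
\]
Equation (\ref{CS}) thus becomes
\begin{equation}
16\pi G\,\theta=d\left[\star Y-2\im\big(i\delta_0H\star B+(B+\Phi V)\wedge b\big)\right]-2\,\delta\im(\bar B\wedge\cF_*).\label{total}
\end{equation}
We remove a tube $|w|<\epsilon$ from $\cD$ and apply Stokes' theorem. As $\theta$ is smooth, the limit $\epsilon\to0$ recovers the full integral.

To state the result, expand $\delta_0H$ and the $dw$ component of $B$ near $\Gamma$, and drop all terms that contain $\bar w$:
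\begin{equation}
\delta_0H=\frac{p_3}{w^3}+\frac{p_1}{w}+\cdots,\qquad B_w=B_0+B_2w^2+\cdots .\label{coef}
\end{equation}
If $\eta(s)$ is the displacement of the profile in the $\zeta$ plane, then $p_3=\eta A/2$. The integrals over the tube are evaluated in Appendix B and lead to the following statement.

\emph{Take any smooth family of admissible solutions with fixed fluxes. Let $\cD$ be the double cover of a fixed compact region of ${\bf R}^3$ that contains $\Gamma$ in its interior and contains no zero of $H$. Then}
\begin{align}
\Omega_\cD&=\delta\Theta_\Gamma+\delta\Theta_\partial,\label{main}\\
\Theta_\Gamma&=\frac1{2G}\re\oint_\Gamma ds\,\big[\,p_3B_2+(p_1-\bar\kappa\,p_3)B_0\,\big],\label{line}\\
\Theta_\partial&=-\frac1{8\pi G}\im\oint_{\partial\cD}\big[\,i\,\delta H\star B+(B+\Phi V)\wedge\delta\bar B\,\big].\label{corner}
\end{align}

The integrand of (\ref{line}) does not depend on the normal frame, and all its ingredients solve linear equations on flat space. The closed form $\Omega\equiv\delta\Theta_\Gamma$ is independent of $\cD$.

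The remainder $\delta\Theta_\partial$ is a surface term of the kind that a covariant symplectic form leaves ambiguous until boundary conditions are chosen. It is also small. Take the region $r\le R$, with $R$ large compared to the profile and $R\le|Q/2H_\infty|$. We may choose $V=O(|H_\infty|r^{-2}+r^{-3})$. On the boundary we then have
\begin{gather*}
\Phi=O(R),\qquad \delta\Phi=O(R^2),\qquad V=O(R^{-3}),\\
\delta V,\ \delta B,\ \delta H-\delta H_\infty=O(R^{-2}).
\end{gather*}
Together with the last condition in (\ref{gauge}), this gives
\begin{equation}
\Omega_\cD=\Omega+O(1/R).\label{err}
\end{equation}
At the vacuum one can send $R\to\infty$, so $\Omega$ is the form considered in \cite{Li}.

Rotations are Hamiltonian for $\Omega$. Let $X_{\bf e}$ be the variation that rotates a solution about the axis ${\bf e}$. In Appendix B we derive, for an arbitrary profile,
\begin{equation}
i_{X_{\bf e}}\Omega=-\delta({\bf J}\cdot{\bf e}),\qquad {\bf J}=-\frac2G\im(\bar H_\infty{\bf D}).\label{J}
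\end{equation}
For $|H_\infty|=1$ this is the sum of the angular momenta read off from $V$ at the two ends. It is the analog of the consistency conditions used in \cite{Ry,dB}, and here it follows from (\ref{CS}).

We now specialize to a circle of radius $L$ and include both directions of vibration:
\begin{equation}
\eta=\delta\sqrt{x_1^2+x_2^2}-i\,\delta y=L\sum_n\eta_ne^{in\phi}.
\end{equation}
The $\eta_n$ are independent complex numbers. The coefficients (\ref{coef}) are computed in Appendix C, and (\ref{line}) gives
\begin{equation}
\Omega=\frac{i\pi|Q|^2}{4G}\sum_n\sgn n\;(n^2-1)\,\bar\eta_n\wedge\eta_n .\label{circle}
\end{equation}
The modes $n=0,\pm1$ move the profile within the family of circles and drop out. For $n\geq2$ the Dirac prescription yields two commuting sets of oscillators,
\begin{equation}
(c_n,\tilde c_n)=|Q|\sqrt{\frac{\pi(n^2-1)}{4G}}\;(\eta_n,\bar\eta_{-n}),\qquad [c_n,c_m^\dagger]=[\tilde c_n,\tilde c_m^\dagger]=\delta_{nm}.\label{osc}
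\end{equation}
This matches the two towers of chiral primaries, with spins $n\ge2$, in the Kaluza--Klein spectrum of minimal ${\cal N}=2$ supergravity \cite{MiSp}.

Planar fluctuations have $\eta_n=\bar\eta_{-n}=a_n$. Restricting (\ref{circle}) to them, we find for $n\ge2$
\begin{equation}
[a_n,a_{-n}]=\frac{\kappa_{10}^2}{4\pi^2V_6|Q|^2}\,\frac1{n^2-1}.
\end{equation}
At unit AdS radius, $|Q|=1$, this is the commutator of \cite{Li}, including its coefficient. The overall sign differs because we take the positive-frequency modes to be annihilation operators.

Finally, we compare (\ref{circle}) with (\ref{J}). A rotation about the $y$ axis acts as $\delta\eta_n=-in\eta_n$, so
\begin{equation}
J_y=\sum_{n\ge2}n\left(|c_n|^2+|\tilde c_n|^2\right)+O(\eta^3).\label{Jy}
\end{equation}
The circle has ${\bf D}=iQL\,\hat y$, and $H_\infty/Q$ is real. It follows that
\begin{equation}
\frac{L\,H_\infty}{Q}=-\frac\pi8\sum_n|n|\,(n^2-1)\,|\eta_n|^2+O(\eta^3).\label{Hinf}
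\end{equation}
Thus no nonzero combination of the modes $|n|\geq2$ is tangent to an admissible family with $H_\infty=0$. This is a quantitative form of the obstruction discussed in \cite{MMS,GG}. A small excitation has a smooth throat that extends to $r\sim|Q/H_\infty|$, and the error in (\ref{err}) goes to zero as the throat gets longer.

\section{Discussion}

We have obtained the symplectic form of bubbling AdS$_2\times$S$^2$ geometries for profiles of any shape, as a line integral whose ingredients come from linear potential theory in ${\bf R}^3$.

The result also controls the quantization at finite amplitude. Consider the minisuperspace of profiles built from the modes $2\le|n|\le N$. By (\ref{circle}) and continuity, $\Omega$ is nondegenerate on it near the circle, and it is invariant under rotations about the $y$ axis. The equivariant Darboux theorem \cite{GS} then provides coordinates $c_n+O(\eta^2)$, $\tilde c_n+O(\eta^2)$ in which the canonical brackets behind (\ref{osc}) and the quadratic expression (\ref{Jy}) are exact.

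Two limitations should be stated. Away from the vacuum our result concerns a region inside a cutoff, which (\ref{Hinf}) shows to be unavoidable for small excitations. Also, we have not determined the kernel of $\Omega$ on the full space of profiles. That would be the next step toward counting states at large $|{\bf J}|$.

\appendix

\section{Regularity and existence of the solutions}

\subsection{Smoothness at the profile}

In the coordinates $(s,w)$ we have
\begin{equation}
\star dw=-i\,dw\wedge\tau,\qquad \star\tau=d^2\zeta=4|w|^2d^2w .\label{star}
\end{equation}
The Laplace equation takes the form
\begin{equation}
\partial_w\partial_{\bar w}K=-|w|^2\left(\partial_sj^{-2}\partial_s+q\right)K,\label{lap}
\end{equation}
where $q$ is real and smooth on ${\bf R}^3$ near $\Gamma$.

Let $m=\partial_{\bar w}K=\partial_{\bar w}v$. By (\ref{lap}), $\partial_wm\in\bar wC^\infty$. Since $m|_\Gamma=0$, the Taylor series of $m$ contains no pure power of $w$. Therefore
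\begin{equation}
m\in\bar w\,C^\infty,\qquad \partial_{\bar w}H\in(\bar w/w)\,C^\infty .\label{div}
\end{equation}
Substituting (\ref{US}) into (\ref{sol}) and using (\ref{star}), we find
\begin{align}
dU&=4\re(\bar Km\,d\bar w)\wedge ds+2j^{-1}\im(\bar H\partial_sH)\,d^2\zeta,\\
d\bar S&=\bar\kappa\,wH\,dw\wedge ds-2\sqrt j\,m\,d\bar w\wedge ds+ij^{-1}\partial_sH\,d^2\zeta .\label{dS}
\end{align}
Both are smooth by (\ref{div}), so $U$ and $S$ can be chosen smooth.

With a cutoff $\lambda$ equal to one near $\Gamma$, the form $dV+d(\lambda|H|^2\tau)$ is smooth, closed and even. The even cohomology of $\Sigma$ is that of ${\bf R}^3$, so $V$ exists globally. The vanishing flux of $dV$ through a large sphere gives $\im(\bar H_\infty Q)=0$.

To reach the gauge (\ref{gauge}), note that $B$ is square integrable on the flat base. We subtract from it its orthogonal projection $d\chi$ onto the square-integrable gradients of odd functions. The result obeys (\ref{gauge}): its components are harmonic at large $r$, and the flux condition follows from orthogonality to the gradient of a function equal to $\pm1$ there.

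By (\ref{star}), the original $\star B$ is smooth. Writing $w=w_1+iw_2$, we see that $\chi$ solves an equation with a smooth source for the operator
\[
\partial_{w_1}j\,\partial_{w_1}+\partial_{w_2}j\,\partial_{w_2}+4|w|^2\partial_sj^{-1}\partial_s .
\]
Up to first-order terms, this is a sum of squares of nonvanishing multiples of $\partial_{w_a}$ and $w_a\partial_s$. These fields and their brackets span the tangent space, so the operator is hypoelliptic by H\"ormander's theorem \cite{Ho}. Hence $\chi$ is smooth, and $S$ remains smooth.

\subsection{Construction of $H$}

Take a partition of unity $\lambda_1^2+\lambda_2^2=1$, with $\lambda_1$ supported near $\Gamma$ and equal to one in a smaller neighborhood. Put $g=wK$ and $g_1=\lambda_1g$. Consider the Hermitian form
\begin{align}
E(H)={}&4\int\left(\frac{|\partial_{\bar w}g_1|^2}{|w|^2}+\frac{|\partial_sg_1|^2}{j^2}-q|g_1|^2\right)d^2w\,ds\nonumber\\
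&+\int\Big(|\nabla(\lambda_2H)|^2-\sum_a|\nabla\lambda_a|^2|H|^2\Big)d^3x ,
\end{align}
on the completion of the compactly supported odd functions with smooth $g$. Away from $\Gamma$ its Euler--Lagrange equation is the Laplace equation. The derivative terms control the $L^2$ norm of all first derivatives of $g_1$. By Rellich's lemma, $E$ is a positive definite form plus a compact one, so it defines a Fredholm operator of index zero.

A weak solution satisfies, across $w=0$,
\[
\partial_{\bar w}g=wm,\qquad \partial_wm=-\bar w\,(\partial_sj^{-2}\partial_s+q)\,g,\qquad m\in L^2 .
\]
Difference quotients in $s$ show that all $s$-derivatives of the solution lie locally in the form domain. Elliptic regularity in $w$, applied alternately to the two equations, then makes $g$ and $m$ smooth. Testing against functions that behave as $a(s)/w$ gives $m|_\Gamma=0$. So weak solutions satisfy (\ref{adm}), except that $A$ might vanish.

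A constant at infinity is included by writing $H=H_\infty\chi_\infty+H'$, where $\chi_\infty$ is odd, vanishes near $\Gamma$, and equals $\pm1$ at large $r$. Solving for $H'$ with $H_\infty$ free and $Q$ prescribed is again a problem of index zero. We show that it is invertible for the unit circle.

The metric $4|H_0|^4dx_adx_a$ is that of ${\bf H}^2\times S^1$ with one point removed, and $2\arg H_0$ is the coordinate on $S^1$. Expand
\begin{equation}
H=|H_0|\sum_{\ell\in{\bf Z}+1/2}F_\ell\,e^{2i\ell\arg H_0},\qquad \Delta_{{\bf H}^2}F_\ell=(\ell^2-\tfrac14)F_\ell .\label{H2}
\end{equation}
If $H_\infty=0$, the singularity at the missing point is removable. For $\ell\ne\frac12$, $F_\ell$ vanishes on the boundary of ${\bf H}^2$, so it is zero by the maximum principle. The function $F_{1/2}$ is harmonic in the disk, and $m|_\Gamma=0$ says that its normal derivative vanishes. Thus $H\propto H_0$.

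Next, the equation for $H'$ is solvable only if its source is orthogonal to $H_0$. Since $\int\bar H_0\Delta\chi_\infty=8\pi$, this forces $H_\infty=0$. Hence $Q=0$ implies $H=0$, which proves invertibility.

For nearby curves, diffeomorphisms that match the tube coordinates turn $E$ into a smooth family of forms on a fixed Hilbert space. Invertibility persists, and the solution depends smoothly on $\Gamma$. Continuity gives $A\neq0$ and, together with (\ref{far}), the absence of zeros for $r\le|Q/2H_\infty|$.

\section{Symplectic currents}

\subsection{Evaluation of the bulk current}

We omit the factor $16\pi G$ and write $f=e^u$, $\alpha=\arg H$, so that $\curl V=2f^{-1}\nabla\alpha$. The density $\mathfrak g^{mn}=\sqrt{-g}\,g^{mn}$ and the Christoffel symbols we need are
\begin{gather*}
\mathfrak g^{ij}=\delta^{ij},\qquad \mathfrak g^{ti}=-V_i,\qquad \mathfrak g^{tt}=V^2-f^{-2},\qquad \Gamma^n_{in}=-\partial_iu,\\
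\Gamma^t_{tt}=-\tfrac12f\,V\!\cdot\!\nabla f,\qquad \Gamma^t_{ti}=\tfrac12\partial_iu-\tfrac12fV_i\,V\!\cdot\!\nabla f+f\,(V\times\nabla\alpha)_i .
\end{gather*}
Moving $\delta_0$ off the Christoffel symbols in (\ref{theta}), we obtain the gravity part
\begin{equation}
\theta_G(\delta_0)=\delta_0u\,V\!\cdot\!\nabla u+2\,\delta_0V\!\cdot\!\nabla u+2f\,\delta_0V\!\cdot\!(V\times\nabla\alpha)+\delta_0(\dv V-V\!\cdot\!\nabla u).\label{tG}
\end{equation}

Any stationary one-form $\omega=\varphi\,(dt+V)+p$, with $p$ spatial, satisfies
\begin{equation}
\sqrt{-g}\,(d\omega)^{ti}=\left[f^{-1}\nabla\varphi+fV\times(\varphi\curl V+\curl p)\right]_i .\label{lem}
\end{equation}
Let $\vec\cA=\Phi V+\cB$, so that $\curl\vec\cA=\nabla\Phi\times V+if^{-1}\nabla\Phi$. Equation (\ref{lem}) gives $\sqrt{-g}\,\cF^{ti}=-i(\curl\vec\cA)_i$. The five-form part is therefore
\begin{align*}
\theta_F(\delta_0)={}&-2\im\big[\delta_0(\bar\Phi V)\cdot\curl\vec\cA\,\big]-2\im\big[\Phi V\cdot\curl\delta_0\bar\cB\big]\\
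&-2\im\big[\delta_0\bar\cB\cdot\curl\cB+\dv(\Phi V\times\delta_0\bar\cB)\big].
\end{align*}
With $\ln\Phi=u/2-i\alpha$ and $\curl\delta_0\bar\cB=i\nabla\delta_0H$, the first two terms are, respectively,
\begin{gather*}
-\tfrac12\delta_0u\,V\!\cdot\!\nabla u-2\,\delta_0\alpha\,V\!\cdot\!\nabla\alpha-2f\,\delta_0V\!\cdot\!(V\times\nabla\alpha)-\delta_0V\!\cdot\!\nabla u,\\
V\!\cdot\!\nabla\delta_0u-\tfrac12\delta_0u\,V\!\cdot\!\nabla u+2\,\delta_0\alpha\,V\!\cdot\!\nabla\alpha .
\end{gather*}
They cancel all of (\ref{tG}) except $\dv\delta_0V$. Hence
\begin{equation}
\theta(\delta_0)=\dv\delta_0V-2\im\big[\delta_0\bar\cB\cdot\curl\cB+\dv(\Phi V\times\delta_0\bar\cB)\big].\label{t0}
\end{equation}

For a spatial diffeomorphism, the field equations reduce $\theta$ to the divergence of the Noether charge \cite{IyW}:
\[
\theta({\cal L}_\xi)=-\partial_i\big[\sqrt{-g}\,(d\xi^\flat)^{ti}\big]-2\im\dv\big[(i_\xi\bar\cA)\curl\vec\cA\,\big].
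\]
We apply (\ref{lem}) to $\xi^\flat=-f(\xi\cdot V)(dt+V)+f^{-1}\xi$. The terms $(\xi\cdot V)(\nabla u+2fV\times\nabla\alpha)$ cancel between the two contributions, leaving
\begin{equation}
\theta({\cal L}_\xi)=\dv\Big[\nabla(\xi\cdot V)+V\times(\nabla u\times\xi-\curl\xi)-2\im\big((i_\xi\bar\cB)\curl\vec\cA\,\big)\Big].\label{tx}
\end{equation}
When we add (\ref{t0}) and (\ref{tx}), the last term replaces $\delta_0\bar\cB$ by $b$. Since $\delta_0V+\nabla(\xi\cdot V)=\delta V+\xi\times\curl V$, this proves (\ref{CS}).

\subsection{Evaluation of the integrals over the tube}

Near $\Gamma$, the vector $\xi$ equals $\eta\,\partial_\zeta+\bar\eta\,\partial_{\bar\zeta}$ plus a combination of $\partial_s$ and a rotation of $w$ with smooth coefficients. The extra piece is a smooth vector field on $\Sigma$. It adds to $\theta$ the derivative of a smooth, compactly supported form, so we drop it. The quantities $w\,\delta H$, $\delta U$ and $\delta S$ are smooth, and (\ref{div}) gives $\delta_0H\in w^{-3}C^\infty$. The form $\delta_0\tau=\delta_0T\cdot dx$ is smooth on ${\bf R}^3$ and has no $ds$ component.

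From (\ref{US}), (\ref{div}) and (\ref{dS}),
\[
b=\delta_0H\,\tau+H\delta_0\tau+\delta\bar S-i_\xi d\bar S=\left(j\,\delta_0H-\tfrac12\bar\kappa\eta H\right)ds+\cdots ,
\]
where the omitted terms are bounded in the coordinates $(s,w)$. They do not contribute as $\epsilon\to0$.

For smooth $\varphi$, Taylor expansion shows that the integral of $w^{-k}\varphi\,d\bar w\wedge ds$ over the tube tends to zero. The integral of $w^{-k}\varphi\,dw\wedge ds$ tends to $2\pi i\oint ds\,{\rm Res}(w^{-k}\varphi)$, where the residue is taken after dropping the terms with $\bar w$. Define
\[
{\cal R}={\rm Res}(j\,\delta_0H\,B_w)=p_3B_2+\left(p_1-\tfrac12\bar\kappa p_3\right)B_0 ,
\]
and write $U_w=u_1\bar w+u_2w+O(|w|^3)$. Near $\Gamma$ the form $B+\Phi V=S+\Phi U$ is smooth, and $S_w=B_w$. We obtain
\begin{align}
\oint i\,\delta_0H\star B&\to2\pi i\oint ds\;{\cal R},\label{I1}\\
\oint(B+\Phi V)\wedge b&\to2\pi i\oint ds\left({\cal R}+\tfrac12\eta u_2-\bar\kappa p_3B_0\right).\label{I2}
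\end{align}

For the flux of $Y$ we use $\zeta=le^{i\psi}$, $0\le\psi\le4\pi$, and orthonormal components. As $l\to0$ we have $l|H|^2\to|A|^2$ and $l\,\partial_lu\to1$. Substitute $V=U-|H|^2\tau$ into $l\,Y_l$.

The terms that contain $|H|^2$, as well as $l\,(\xi\times\curl V)_l$, tend to a $\psi$-independent factor times a polar component of $\xi$ or $\partial_s\xi$. They average to zero. The only other terms that survive are
\[
l\left[(U\cdot\xi)\,\partial_lu-(U\cdot\nabla u)\,\xi_l\right]\to U_\psi\xi_\psi .
\]
The $u_1$ part of $U_\psi$ is independent of $\psi$, and the $u_2$ part comes from $\re(u_2\,d\zeta)$. Hence
\begin{equation}
\oint\star Y\to2\pi\oint ds\,\re(\eta u_2).\label{I3}
\end{equation}

The tube is an inner boundary, so it enters (\ref{total}) with a minus sign. Its contribution is twice the imaginary part of the sum of (\ref{I1}) and (\ref{I2}), minus (\ref{I3}). The terms with $u_2$ cancel, and we are left with
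\[
16\pi G\,\Theta_\Gamma=8\pi\re\oint ds\left({\cal R}-\tfrac12\bar\kappa p_3B_0\right),
\]
which is (\ref{line}). On $\partial\cD$ we have $\xi=0$, $Y=\delta V$ and $b=\delta\bar B$. The integral of $\star\delta V$ and the last term of (\ref{total}) are total variations, which do not affect $\Omega_\cD$. This completes the proof of (\ref{main}).

\subsection{Evaluation of the moment map}

Define the one-form
\begin{equation}
16\pi G\,\hat\Theta=\lim_{\epsilon\to0}\left[-2\im\int_{|w|>\epsilon}b\wedge d\cB-\oint_{|w|=\epsilon}\cK\right],
\end{equation}
where the first integral extends to infinity on both sheets. In the gauge (\ref{gauge}), the preceding calculation shows that $\hat\Theta-\Theta_\Gamma$ is a total variation.

A smooth gauge transformation of $\cB$ changes $\hat\Theta$ only by a surface term at infinity, which is a total variation at fixed $Q$. So $\Omega=\delta\hat\Theta$ in any smooth gauge with $B=O(r^{-2})$. In particular, $\Omega$ does not depend on the choice of $\cB_*$.

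Rotations, accompanied by the field-independent gauge transformation that restores the monopole potential at large $r$, leave $\hat\Theta$ invariant. Cartan's formula then gives $i_{X_{\bf e}}\Omega=-\delta\,\hat\Theta(X_{\bf e})$.

Let $k={\bf e}\times x$. For the variation $-X_{\bf e}$ we have $\delta_0H={\cal L}_kH$, and near $\Gamma$ we have $\xi=-k$ and $\delta V=0$. Moreover $b=i\nabla H\times k+\nabla\chi$, where $\chi$ vanishes near $\Gamma$ and is proportional to ${\bf e}\cdot x/r$ at large $r$. The $\chi$ term integrates to a surface term that vanishes on angular averaging.

Put $M=k\times\curl V-V\times\curl k$. Using $\curl\curl V=2\im(\nabla\bar H\times\nabla H)$ and $2\re(\Phi\nabla H)=-\nabla u$, we find
\[
-2\im\left[(i\nabla H\times k)\cdot\curl\cB\right]=\dv M,\qquad \cK=-\star M\quad\text{near }\Gamma .
\]
The contributions of the tube cancel, and only the flux of $M$ at infinity remains. There $V=-2\,{\bf a}\times x/r^3+O(r^{-3})$, with ${\bf a}=\im(\bar H_\infty{\bf D})$. On each sheet the two terms of $M$ have fluxes $\frac{16\pi}3{\bf a}\cdot{\bf e}$ and $\frac{32\pi}3{\bf a}\cdot{\bf e}$. Therefore $\hat\Theta(X_{\bf e})=-2\,{\bf a}\cdot{\bf e}/G$, which proves (\ref{J}).

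\section{Fluctuations of the circular profile}

We set $L=Q=1$; the factor $|Q|^2$ in (\ref{circle}) follows by scaling. Then
\[
\zeta=\sqrt{x_1^2+x_2^2}-1-iy,\qquad s=\phi,\qquad \kappa=-1,\qquad \Phi_0=w\sqrt{2+\bar w^2}.
\]
The background potential $\cB=(1-iy)\bar H_0\,d\phi$ is azimuthal and axisymmetric. With $\cB_*$ of the same type, $B$ obeys (\ref{gauge}) and has $B_0=B_2=0$. Thus
\begin{equation}
\Omega=\frac1{2G}\re\oint d\phi\left[\delta B_2\wedge p_3+\delta B_0\wedge(p_1+p_3)\right].\label{Oc}
\end{equation}
The mode $n=0$ keeps $B$ azimuthal and does not contribute.

For $n\neq0$ define
\[
\mu=1+\tfrac12\re\Phi_0^2,\qquad \nu=\frac{|\Phi_0|^2}{2\mu},\qquad E_n=e^{in\phi}\left(\frac{1-\nu}{1+\nu}\right)^{|n|/2},
\]
and
\begin{equation}
X_n=\mu\,\Phi_0^{-3}\,(1+|n|\nu)\,E_n,\qquad Z_n=\Phi_0^{-1}E_n .
\end{equation}
On ${\bf H}^2$, $1/\nu$ is the hyperbolic cosine of the distance from the center, and $E_n$ is harmonic. So $Z_n$ and $X_n$ solve (\ref{H2}) with $\ell=\frac12$ and $\ell=\frac32$, respectively. The function $X_n$ is the planar mode found in \cite{Li}. We will use the expansion
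\begin{equation}
(1+|n|\nu)\,|E_n|=1-\tfrac12n^2\nu^2+\tfrac13|n|(n^2-1)\nu^3+\cdots .\label{nu}
\end{equation}

We claim that $\delta_0H=\sum\eta_nX_n$ for complex $\eta_n$ as well. After multiplication by $\sqrt j$, both sides equal $\eta A/2w^3$ plus an element of $w^{-1}C^\infty$, with $A=1/\sqrt2$. Neither side contains a term $\bar w$ or changes $Q$. Their difference vanishes by the uniqueness proved in Appendix A. Setting $\bar w=0$ in $X_n$, we get
\begin{equation}
p_3=\frac{\eta}{2\sqrt2},\qquad p_1=\frac{p_3}{2}.\label{pp}
\end{equation}

Next, with $k=\partial_\phi$, we have $\delta_0\bar B=\sum\eta_n\beta_n$, where
\begin{equation}
\beta_n=\frac1n\Big[\nabla X_n\times k+\nabla\big((y-i)X_n-iZ_n\big)\Big].
\end{equation}
Indeed, $\curl\beta_n=i\nabla X_n$ and $\dv\beta_n=0$, and the normal components are
\begin{align*}
(\beta_n)_\zeta&=\frac in\left[\zeta\partial_\zeta X_n+\tfrac12X_n-\partial_\zeta Z_n\right],\\
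(\beta_n)_{\bar\zeta}&=-\frac in\left[(2+\bar\zeta)\partial_{\bar\zeta}X_n+\tfrac12X_n+\partial_{\bar\zeta}Z_n\right].
\end{align*}
The $w^{-3}$ poles cancel in both, so they are $O(|w|^{-1})$, like the normal components of $\delta_0\bar B$. The difference $\delta_0\bar B-\sum\eta_n\beta_n$ is then the gradient of an odd harmonic function with finite energy and no flux at infinity. It therefore vanishes.

The variations $\delta\bar B_0$ and $\delta\bar B_2$ are read from the $w$-independent terms of $2\bar w(\beta_n)_{\bar\zeta}$. The tilt of the normal planes does not affect these terms, since the background is odd in $w$ at fixed $\bar w$. In $X_n$ and $Z_n$ such terms come from the odd powers of $\nu$. By (\ref{nu}) they are
\[
X_n\to\frac{|n|(n^2-1)}{6\sqrt2}\,\bar w^3e^{in\phi}+\cdots,\qquad Z_n\to-\frac{|n|}{\sqrt2}\left(\bar w-\tfrac12\bar w^3\right)e^{in\phi}+\cdots .
\]
This gives
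\begin{equation}
\delta\bar B_0=\frac i{\sqrt2}\sum_n\sgn n\;\eta_ne^{in\phi},\qquad \delta\bar B_2=-\frac i{\sqrt2}\sum_n\sgn n\,\left(n^2+\tfrac12\right)\eta_ne^{in\phi}.\label{BB}
\end{equation}
By (\ref{pp}), the integrand of (\ref{Oc}) is $(\delta B_2+\frac32\delta B_0)\wedge p_3$. Substituting (\ref{BB}) and integrating over $\phi$, we arrive at (\ref{circle}).

\end{document}
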